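# Axiomatising First-Order Coalition Logic with Temporal Goals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend First-Order Coalition Logic ($\mathsf{FOCL}$) with the temporal goals of One-Goal Strategy Logic ($\mathsf{SL[1G]}$). First, we give a sound and complete axiomatisation, with finitely many schemata and rules, of a fragment containing all of $\mathsf{FOCL}$ and all of $\mathsf{SL[1G]}$. The proof also axiomatises $\mathsf{SL[1G]}$ and $\mathsf{ATL}^*$ in their own languages. Second, we show that for these two logics, and even for $\mathsf{CTL}^*$, our rule with a fresh atom cannot be replaced by finitely many structural rules. Finally, we show that the restriction defining the fragment is tight: one more free variable makes validity $\Pi^1_2$-complete.

## 1 Introduction

Logics for strategic reasoning describe what agents can enforce when outcomes also depend on the choices of others. Complete axiomatisations are known for coalition logic [Pauly 2002] and for $\mathsf{ATL}$ [Goranko and van Drimmelen 2006]. Both have a fixed quantifier pattern and simple goals. Strategy logic ($\mathsf{SL}$) [Mogavero et al. 2014] lifts both restrictions.

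Catta, Galimullin and Murano [2025] axiomatised $\mathsf{FOCL}$, which has arbitrary quantification over actions but only next-time modalities. They asked for an axiomatisation of an extension with $\mathsf{LTL}$ modalities, as a step towards $\mathsf{SL[1G]}$, and they reopened the question of whether $\mathsf{SL}$ is recursively axiomatisable. Pshenitsyn [2026] answered the last question negatively, already for the next-time Boolean-goal fragment.

For arbitrary $\mathsf{LTL}$ goals, the closest positive result is Reynolds' [2001] axiomatisation of the one-agent case, $\mathsf{CTL}^*$. It uses a limit closure axiom and an infinite family of rules with auxiliary atoms. Such rules can be avoided by adding past operators [Reynolds 2005], and Latte and Lange [2012] give a Hilbert system for a fragment of $\mathsf{CTL}^*$. We know of no axiomatisation of $\mathsf{ATL}^*$ or $\mathsf{SL[1G]}$.

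We study the extension $\mathsf{FOCL}^*$ of $\mathsf{FOCL}$ with one-goal formulae. In its fragment $\mathsf{FOCL}^*_k$, an action modality inside a goal has at most $k$ free variables in its scope. For any fixed number of agents we prove the following.

1. $\mathsf{FOCL}^*_1$, which contains $\mathsf{FOCL}$ and $\mathsf{SL[1G]}$, has a finite sound and complete axiomatisation (Theorem 1).
2. So do $\mathsf{SL[1G]}$, $\mathsf{ATL}^*$ and $\mathsf{CTL}^*$ (Theorem 2). Only one rule of these systems is not structural: it names one bit of memory by a fresh atom.
3. None of these three logics has a finite structural axiomatisation (Theorem 3).
4. Validity in $\mathsf{FOCL}^*_2$ and in $\mathsf{FOCL}^*$ is $\Pi^1_2$-complete (Theorem 4).

Section 2 introduces the logic and Section 3 relates it to others. Section 4 contains the proof theory, Section 5 the complexity result, and Section 6 some open problems. The remaining proofs are in the Appendix.

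## 2 Syntax and Semantics

Fix $n\ge1$ agents and disjoint countably infinite sets of atoms, variables and constants. The set of constants is $\mathcal C$.

**Definition 1 (Language).** A *prefix* is an expression $\pi=\wp(\vec t)$, where $\vec t$ is an $n$-tuple of variables and constants and $\wp$ is a string of quantifiers binding each variable of $\vec t$ once. Its *dual* $\bar\pi$ swaps $\forall$ and $\exists$. The state and path formulae of $\mathsf{FOCL}^*$ are
$$\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid(\!(\vec t)\!)\varphi\mid\forall x\varphi\mid\langle\pi\rangle\psi,\qquad \psi::=\varphi\mid\neg\psi\mid\psi\wedge\psi\mid\mathsf X\psi\mid\psi\,\mathsf U\,\psi,$$
where a state formula used as a path formula must be a *sentence*, i.e. have no free variables. The sentences $\langle\pi\rangle\psi$ are *goals*. We use $\mathsf F$ and $\mathsf G$ as usual, write $\mathsf A$ for $\langle\forall x_1\dots\forall x_n(x_1,\dots,x_n)\rangle$, and write $\mathsf E$ for its dual.

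**Definition 2 (Fragments).** A state formula is in $\mathsf{FOCL}^*_k$ if $\varphi$ has at most $k$ free variables in every subformula $(\!(\vec t)\!)\varphi$ that occurs inside a goal. A formula is *monodic* if $\varphi$ has at most one free variable in all of its subformulae $(\!(\vec t)\!)\varphi$.

Thus $\mathsf{FOCL}^*_1$ asks that goals be monodic and leaves everything else unrestricted.

**Definition 3 (Satisfaction).** A *concurrent game structure* (CGS) has a non-empty countable set $Ac$ of actions, a set $S$ of states, a transition function $\delta:S\times Ac^n\to S$, a valuation of the atoms, and an action for each constant. *Histories* and *paths* are finite and infinite sequences of states linked by $\delta$. A *strategy* maps histories to actions.

Atoms and Boolean connectives are interpreted as usual, and $\forall x$ ranges over actions. We put $s\models(\!(\vec d)\!)\varphi$ iff $\delta(s,\vec d)\models\varphi$. Path formulae are evaluated as in $\mathsf{LTL}$, with sentences read at the first state. Finally, $s\models\langle\wp(\vec t)\rangle\psi$ iff, with the quantifiers $\wp$ ranging over *strategies*, the path from $s$ on which each agent $i$ follows $t_i$ satisfies $\psi$. Here a constant stands for the strategy that always plays it.

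A sentence (path formula) is *valid* if it holds at all states (on all paths) of all CGSs. Catta et al. identify constants with actions. The countermodels built for Theorem 1 have this form, so the difference is immaterial.

A *$\pi$-tree from $s$*, for $\pi=\wp(\vec t)$, is a prefix-closed set $T$ of histories starting at $s$, with $s\in T$, such that every $h\in T$ satisfies
$$\wp\ \big(h\cdot\delta(\mathrm{last}(h),\vec t)\in T\big),$$
where $\wp$ now ranges over *actions*. The next lemma is a form of the behavioural semantics of $\mathsf{SL[1G]}$ [Mogavero et al. 2014]. It is proved in the Appendix.

**Lemma 1.** *$s\models\langle\pi\rangle\psi$ iff there is a $\pi$-tree from $s$ all of whose infinite branches satisfy $\psi$.*

## 3 Relation to Other Logics

$\mathsf{FOCL}$ is the goal-free part of $\mathsf{FOCL}^*_1$. Now let $\Pi$ be a finite set of constant-free prefixes that is closed under duals and contains the prefix of $\mathsf A$. Let $\mathsf L(\Pi)$ be the language built from atoms, Boolean and temporal connectives, and goals with prefixes in $\Pi$. It is contained in $\mathsf{FOCL}^*_1$. Up to renaming of variables:

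- $\mathsf{SL[1G]}$ is obtained by taking all constant-free prefixes.
- $\mathsf{ATL}^*$ [Alur et al. 2002] is obtained by taking the $\exists^*\forall^*$ prefixes without shared variables, and their duals.
- $\mathsf{CTL}^*$ is the case $n=1$.

The monodic restriction comes from first-order temporal logic [Hodkinson et al. 2000; Wolter and Zakharyaschev 2002]. Padmanabha and Ramanujam [2019] use it for modalities indexed by terms.

## 4 Proof Theory

### 4.1 Axiomatisation of $\mathsf{FOCL}^*_1$

**Definition 4 (Axiomatisation).** The lines of a derivation are sentences of $\mathsf{FOCL}^*_1$ or monodic path formulae. We have propositional logic with modus ponens and two further groups of principles.

The *action group* is the system of Catta et al., stated for sentences, together with $\mathsf{One}$. Here $c\in\mathcal C$ and $\vec d\in\mathcal C^n$.
$$\begin{array}{ll}
\mathsf K&((\!(\vec d)\!)\varphi\wedge(\!(\vec d)\!)\varphi')\leftrightarrow(\!(\vec d)\!)(\varphi\wedge\varphi')\\
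\mathsf N&\neg(\!(\vec d)\!)\varphi\leftrightarrow(\!(\vec d)\!)\neg\varphi\\
\mathsf{Inst}&\forall x\varphi\to\varphi[c/x]\\
\mathsf B&\forall x(\!(\vec d)\!)\varphi\to(\!(\vec d)\!)\forall x\varphi\\
\mathsf{Nec}&\text{from }\varphi\text{ infer }(\!(\vec d)\!)\varphi\\
\mathsf{Gen}&\text{from }\varphi'\to\varphi[c/x]\text{ infer }\varphi'\to\forall x\varphi,\text{ if }c\text{ is not in }\varphi,\varphi'\\
\mathsf{One}&\langle\wp(\vec t)\rangle\mathsf X\varphi\leftrightarrow\wp\,(\!(\vec t)\!)\varphi,\text{ for a sentence }\varphi
\end{array}$$

The *temporal group* consists of a finite complete system for $\mathsf{LTL}$ [Gabbay et al. 1980] and the following. Here $\psi,\chi$ are path formulae and $\varphi,\alpha,\beta,\gamma,\varepsilon$ are sentences.
$$\begin{array}{ll}
\mathsf{ANec}&\text{from }\psi\text{ infer }\mathsf A\psi\\
\mathsf{Mon}&\mathsf A(\psi\to\chi)\to(\langle\pi\rangle\psi\to\langle\pi\rangle\chi)\\
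\mathsf{Dual}&\neg\langle\pi\rangle\psi\leftrightarrow\langle\bar\pi\rangle\neg\psi\\
\mathsf{St}&\varphi\to\langle\pi\rangle\varphi\\
\mathsf{Step}&\langle\pi\rangle\mathsf X\psi\leftrightarrow\langle\pi\rangle\mathsf X\langle\pi\rangle\psi\\
\mathsf{Lim}&\mathsf{AG}\big(\gamma\to\langle\pi\rangle(\chi\vee(\beta\wedge\mathsf X(\beta\,\mathsf U\,\gamma)))\big)\to\big(\gamma\to\langle\pi\rangle((\beta\,\mathsf U\,\chi)\vee(\mathsf G\beta\wedge\mathsf{GF}\gamma))\big)\\
\mathsf{Mem}&\text{from }\big((m\leftrightarrow\varepsilon)\wedge\mathsf{AG}(\mathsf Xm\leftrightarrow(\beta\vee(\alpha\wedge m)))\big)\to\varphi\text{ infer }\varphi,\\
&\text{if the atom }m\text{ is not in }\alpha,\beta,\varepsilon,\varphi
\end{array}$$

$\mathsf{Lim}$ says that strategies can be restarted infinitely often, and $\mathsf{Mem}$ introduces one bit of memory. They are modelled on Reynolds' limit closure axiom and auxiliary atoms rule.

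**Lemma 2.** *Every axiom is valid and every rule preserves validity.*

The proof is in the Appendix.

**Lemma 3.** *Let $\varphi$ be a monodic sentence.*

1. *If $\vdash\varphi\wedge\Delta\wedge\psi\to\chi$, then $\vdash\varphi\wedge\mathsf A\Delta\wedge\langle\pi\rangle\psi\to\langle\pi\rangle\chi$.*
2. *$\vdash\langle\pi\rangle\varphi\to\varphi$.*
3. *$\vdash\mathsf{AG}\psi\to\mathsf{AG}\,\mathsf{AG}\psi$.*

*Proof.* For (1), apply $\mathsf{ANec}$ to $\varphi\to(\Delta\to(\psi\to\chi))$, then use $\mathsf{St}$ once and $\mathsf{Mon}$ three times. Item (2) follows from $\mathsf{St}$ for $\neg\varphi$ and $\mathsf{Dual}$. For (3), put $\theta=\mathsf{AG}\psi$. By (1) and $\mathsf{Step}$, $\vdash\theta\to\mathsf{AX}\theta$. Now use (1) and $\mathsf{Lim}$ with $\beta=\gamma=\theta$ and $\chi=\bot$. ∎

A *$\forall$-MCS* is a maximal consistent set $X$ of sentences that contains $\forall x\varphi$ whenever it contains $\varphi[c/x]$ for all $c\in\mathcal C$. The next lemma is essentially due to Catta et al.

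**Lemma 4.** *Every consistent sentence lies in a $\forall$-MCS. If $X$ is a $\forall$-MCS, then so is $X/\vec d=\{\varphi\mid(\!(\vec d)\!)\varphi\in X\}$.*

*Proof.* For the first claim, add the sentences $\varphi[c/x]\to\forall x\varphi$ one at a time, each with an unused $c$. This preserves consistency by $\mathsf{Gen}$. Then apply Lindenbaum's lemma.

For the second claim, $X/\vec d$ is maximal consistent by $\mathsf K$, $\mathsf N$ and $\mathsf{Nec}$. If it contains every $\varphi[c/x]$, then $\forall x(\!(\vec d)\!)\varphi\in X$, and $\mathsf B$ applies. ∎

### 4.2 Cascades

A *word* is an infinite sequence of truth assignments to the monodic sentences that respect $\neg$ and $\wedge$. A path formula true on all words is an instance of an $\mathsf{LTL}$ validity, and hence derivable. We use two classical theorems.

- **Expressive completeness** [Kamp 1968; Gabbay et al. 1980]. Every first-order property of $\omega$-words over finitely many propositions is expressed by an $\mathsf{LTL}$ formula.
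- **Normal form** [Lichtenstein et al. 1985; Manna and Pnueli 1990]. Every $\mathsf{LTL}$ formula is equivalent, at position 0, to a finite conjunction of formulae $\mathsf{GF}\mu_i\to\mathsf{GF}\nu_i$ with $\mu_i,\nu_i$ past formulae.

Let $Cl$ be a finite set of monodic sentences. A *type* is a subset $a\subseteq Cl$, and $\hat a$ is the conjunction of its members and of the negations of its non-members.

**Definition 5 (Cascade).** A *cascade* over $Cl$ is a deterministic automaton reading types. Its states are the valuations of bits $m_1,\dots,m_k$. The next value of $m_j$ is $\beta_j\vee(\alpha_j\wedge m_j)$, where $\alpha_j,\beta_j$ are Boolean combinations of $Cl$ and $m_1,\dots,m_{j-1}$. The cascade has finitely many pairs $(T_i,R_i)$ of sets of transitions $(q,a)$. A run is *accepting* if, for each $i$, it meets $R_i$ infinitely often or $T_i$ only finitely often.

Past formulae can be written with the strict 'since' alone, and the truth value of '$\alpha$ since $\beta$' is updated exactly like a bit. So by the normal form, every path formula over $Cl$ has a cascade that accepts, from the all-zero state, exactly the words satisfying it.

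From any initial state, the value of each bit at a position is first-order definable. So every first-order statement about a run and finitely many monodic sentences is expressed by a path formula.

The next lemma plays the part of Kozen's [1983] strengthening of fixpoints by contexts. Fix a cascade, a state $q$, a set $R$ of transitions and a monodic sentence $\Gamma$. A position $j\ge1$ of a word is a *return* if $\Gamma$ is true at $j$ and the run from $q$ is in state $q$ at $j$, having taken no transition in $R$ before $j$. Let the path formula $\rho$ say that there is a return.

**Lemma 5 (No Return).** *Let $O$ be a monodic path formula such that, on every word satisfying $O$,*

- *(i) the suffix starting at any return satisfies $O$, and*
- *(ii) there are only finitely many returns.*

*If $\Gamma\wedge\langle\pi\rangle O$ is consistent, then so is $\Gamma\wedge\langle\pi\rangle(O\wedge\neg\rho)$.*

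*Proof.* Suppose the latter is inconsistent, so that $\vdash\Gamma\to\langle\bar\pi\rangle(\neg O\vee\rho)$. Treat the bits as fresh atoms and put
$$\Delta=\mathsf G\bigwedge_j\big(\mathsf Xm_j\leftrightarrow(\beta_j\vee(\alpha_j\wedge m_j))\big).$$
Let $\hat q$ be the conjunction of literals describing $q$. Let $\beta$ be a Boolean combination of $Cl$ and the bits saying that the current transition is not in $R$. Put $\gamma=\Gamma\wedge\hat q$ and $\chi=\gamma\wedge\neg O$.

On a word satisfying $\hat q\wedge\Delta$, the atoms $m_j$ spell the run from $q$. Hence the following hold on all words, the second by (i) and (ii):
$$\gamma\wedge\Delta\wedge(\neg O\vee\rho)\to\chi\vee(\beta\wedge\mathsf X(\beta\,\mathsf U\,\gamma)),$$
$$\gamma\wedge\Delta\wedge\big((\beta\,\mathsf U\,\chi)\vee(\mathsf G\beta\wedge\mathsf{GF}\gamma)\big)\to\neg O.$$
Let $\eta$ be $\gamma\to\langle\bar\pi\rangle(\chi\vee(\beta\wedge\mathsf X(\beta\,\mathsf U\,\gamma)))$. The first formula and Lemma 3(1) give $\vdash\mathsf A\Delta\to\eta$. Hence $\vdash\mathsf{AG}\,\mathsf A\Delta\to\mathsf{AG}\eta$, and $\vdash\mathsf A\Delta\to\mathsf{AG}\eta$ by Lemma 3(3).

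Now $\mathsf{Lim}$ and the second formula give $\vdash\mathsf A\Delta\wedge\gamma\to\langle\bar\pi\rangle\neg O$, that is,
$$\vdash\hat q\wedge\mathsf A\Delta\to\neg(\Gamma\wedge\langle\pi\rangle O).$$
The antecedent follows from the conjunction, over $j$, of the antecedents of $\mathsf{Mem}$ for $m_j$, with each $\varepsilon$ being $\top$ or $\bot$. Applying $\mathsf{Mem}$ to $m_k,\dots,m_1$, in this order, gives $\vdash\neg(\Gamma\wedge\langle\pi\rangle O)$. ∎

### 4.3 Completeness

We build a tree model in which tokens follow the goals that have to be met. Whenever a token risks failing, Lemma 5 forbids it to return to its present situation. These bans are organised by an appearance record, as in the permutation games of Hausmann et al. [2018].

Fix a consistent sentence $\varphi_0$ of $\mathsf{FOCL}^*_1$. Let $\mathcal C_0$ be the set of its constants, and let $D$ be the nesting depth of action modalities in it.

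**Types.** Let $Sub$ be the set of monodic state subformulae of $\varphi_0$ with at most one free variable. Write $\varphi[c]$ for the result of replacing that variable, if any, by $c$. The *profile* of $c$ in a $\forall$-MCS $X$ is $\{\varphi\in Sub\mid\varphi[c]\in X\}$. Let $Cl$ consist of:

- the sentences in $Sub$;
- all $\varphi[c]$ with $\varphi\in Sub$ and $c\in\mathcal C_0$;
- for each $P\subseteq Sub$, the sentence $\exists x\big(\bigwedge_{\varphi\in P}\varphi[x]\wedge\bigwedge_{\varphi\in Sub\setminus P}\neg\varphi[x]\big)$, with $x$ new.

The type of $X$ is $X\cap Cl$. Two $\forall$-MCSs of the same type realise the same profiles, and they agree on the profile of each $c\in\mathcal C_0$.

For each goal $\langle\pi\rangle\psi\in Cl$, both $\langle\pi\rangle\psi$ and $\langle\bar\pi\rangle\neg\psi$ are *tasks*. A type *asserts* the first if it contains it, and the second otherwise. Fix a cascade over $Cl$ for the path formula of each task.

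**Configurations.** A *configuration* is a finite set of *tokens* and a finite list of *watchers*. A token $\tau$ has a task, with prefix $\pi_\tau$, and a state $q_\tau$ of that task's cascade. It owns one watcher for each pair $(T_i,R_i)$ of the cascade.

A watcher $w$ carries a finite set $Ban_w$ of *bans* $(r,\Gamma)$, where $r$ is a state and $\Gamma$ is a monodic sentence. Let $R_{\le w}$ be the union of the sets $R_i$ of $w$ and of the earlier watchers with the same owner.

The *objective* $O_\tau$ is a path formula saying two things about the run from $q_\tau$:

- it is accepting;
- for every watcher $w$ of $\tau$, every $(r,\Gamma)\in Ban_w$ and every $j\ge0$: if the run is in state $r$ at $j$ and has taken no transition in $R_{\le w}$ before $j$, then $\Gamma$ is false at $j$.

We choose $O_\tau$ as a fixed function of the task, of $q_\tau$, and of the pairs $(R_{\le w},Ban_w)$ for the watchers of $\tau$ that have bans. Put $\theta_\tau=\langle\pi_\tau\rangle O_\tau$.

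**The model.** The actions are the constants. The states, called *nodes*, are the finite sequences of elements of $\mathcal C^n$, and $\delta(v,\vec d)=v\vec d$. Call a map $\mathcal C\to\mathcal C$ *regular* if it fixes $\mathcal C_0$ pointwise and every constant has infinitely many preimages.

Each node $v$ receives a $\forall$-MCS $Y_v$, a regular map $h_v$, and a configuration with all $\theta_\tau\in Y_v$. The root receives a $\forall$-MCS containing $\varphi_0$, any regular map, and the empty configuration. Let $a$ be the type of $Y_v$. We process $v$ in five steps, producing a $\forall$-MCS $X_v$ of type $a$ and a regular map $g_v$.

*Step 1 (Launch).* For each task asserted by $a$, add a token in the all-zero state. Append its watchers, without bans, to the list. Its formula $\theta_\tau$ is provably equivalent to the task, so it is in $Y_v$.

*Step 2 (Erase).* The watcher of $\tau$ for $(T_i,R_i)$ is *released* if $(q_\tau,a)\in R_i$. It is *triggered* if $(q_\tau,a)\in T_i\setminus R_i$ and $|v|>D$. Let $w^*$ be the first watcher that is released or triggered, if there is one. Erase the bans of all watchers after $w^*$, and also those of $w^*$ if it is released. This weakens the formulae $\theta_\tau$, so they stay in $Y_v$.

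*Step 3 (Ban).* Unless $w^*$ exists and is triggered, put $X_v=Y_v$ and $g_v=h_v$. Otherwise let $\tau^*$ own $w^*$, and put $q=q_{\tau^*}$ and
$$\Gamma=\hat a\wedge\bigwedge\{\theta_\tau\mid\tau\ne\tau^*\},$$
listing distinct conjuncts once and in a fixed order. The sentence $\Gamma\wedge\theta_{\tau^*}$ lies in $Y_v$. It follows that $(q,\Gamma)\notin Ban_{w^*}$: otherwise $O_{\tau^*}$ would imply $\neg\Gamma$, and so would $\theta_{\tau^*}$ by Lemma 3.

Apply Lemma 5 with $O=O_{\tau^*}$ and $R=R_{\le w^*}$. Condition (i) holds because acceptance ignores finite prefixes, and because every watcher $w$ of $\tau^*$ with a ban has $R_{\le w}\subseteq R$. For (ii), let $(T_i,R_i)$ be the pair of $w^*$. A run with infinitely many returns never meets $R_i$ and takes $(q,a)\in T_i$ infinitely often, so it is not accepting.

Hence there is a $\forall$-MCS $X_v$ containing $\Gamma\wedge\langle\pi_{\tau^*}\rangle(O_{\tau^*}\wedge\neg\rho)$. Add $(q,\Gamma)$ to $Ban_{w^*}$.

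Next choose a regular map $g_v$ such that, for all $e\in\mathcal C$,
$$g_v(e)\text{ has the same profile in }X_v\text{ as }h_v(e)\text{ has in }Y_v.\tag{1}$$
This is possible because $X_v$ and $Y_v$ have the same type. For each realised profile $P$, infinitely many $e\notin\mathcal C_0$ have $h_v(e)$ of profile $P$ in $Y_v$. Map these, with infinite fibres, onto the constants of profile $P$ in $X_v$, and fix $\mathcal C_0$.

*Step 4 (Advance).* Move each token to its next state on reading $a$. Remove each released watcher and append a new one, without bans, for the same token and pair. Write $O'_\tau$ and $\theta'_\tau$ for the resulting formulae.

If a watcher $w$ has a ban, then no watcher up to $w$ is released. So $(q_\tau,a)\notin R_{\le w}$ for its owner $\tau$, and $R_{\le w}$ is unchanged. With $O_\tau$ as it stood after Step 2, the formula $\hat a\wedge O_\tau\to\mathsf XO'_\tau$ therefore holds on all words. The exception is $\tau^*$, where the new ban needs the additional premise $\neg\rho$. In both cases Lemma 3(1) and $\mathsf{Step}$ give
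$$\langle\pi_\tau\rangle\mathsf X\theta'_\tau\in X_v.\tag{2}$$

*Step 5 (Branch).* The child $v\vec d$ receives $Y_{v\vec d}=X_v/g_v(\vec d)$, the map $h_{v\vec d}=g_v$, and the advanced tokens with $\theta'_\tau\in Y_{v\vec d}$, together with their watchers.

Let $\pi_\tau=\wp(\vec t)$. By (2) and $\mathsf{One}$, we have $\wp(\!(\vec t)\!)\theta'_\tau\in X_v$. Since $X_v$ is a $\forall$-MCS, and $g_v$ is onto and fixes $\mathcal C_0$, we obtain
$$\wp\ (\tau\text{ is passed to the child }v\vec t),\tag{3}$$
with $\wp$ ranging over actions.

Finally, make an atom $p$ true at $v$ iff $p\in X_v$.

**Lemma 6.** *If a token is passed along an infinite branch forever, then its run is accepting.*

*Proof.* Otherwise its run meets some $T_i$ infinitely often and $R_i$ only finitely often. So along this branch some watcher stays in the list forever and is triggered infinitely often. Let $w$ be the earliest such watcher, whichever token owns it.

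Watchers join the list at its end, so only finitely many ever precede $w$. Each of them either leaves the list, or is never released and only finitely often triggered. Thus from some node on, the watchers before $w$ stay the same and none is released or triggered. Their bans no longer change, and the bans of $w$ are never erased.

From then on, whenever $w$ is triggered we have $w^*=w$, and Step 3 adds a ban $(q,\Gamma)$ that was not yet in $Ban_w$. At that moment no watcher after $w$ has a ban. So each conjunct $\theta_\tau$ of $\Gamma$ is determined by a task, a state, and the fixed data of some watchers before $w$. Only finitely many pairs $(q,\Gamma)$ are therefore possible, a contradiction. ∎

**Lemma 7 (Truth Lemma).** *Let $\varphi$ be a state subformula of $\varphi_0$, let $\vec e$ be values for its free variables, and let $v$ be a node. Suppose that $\varphi$ is monodic, or that its nesting depth of action modalities is at most $D-|v|$. Then $v\models\varphi[\vec e]$ iff $\varphi[g_v(\vec e)]\in X_v$.*

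*Proof.* By induction on $\varphi$. Atoms and Boolean connectives are immediate. The case of $\forall x$ holds because $g_v$ is onto and $X_v$ is a $\forall$-MCS.

*Case $\varphi=(\!(\vec t)\!)\varphi'$.* Let $\vec d$ be the value of $\vec t$ and put $u=v\vec d$. Then
$$v\models\varphi[\vec e]\iff u\models\varphi'[\vec e]\iff\varphi'[g_u(\vec e)]\in X_u\iff\varphi'[g_v(\vec e)]\in Y_u\iff\varphi[g_v(\vec e)]\in X_v.$$
The second equivalence is the induction hypothesis and the fourth is Step 5. For the third, recall that $h_u=g_v$. If $\varphi$ is monodic, then $\varphi'\in Sub$ and (1) applies. Otherwise $|u|\le D$, so $X_u=Y_u$ and $g_u=h_u$.

*Case $\varphi=\langle\pi\rangle\psi$.* Let $\langle\pi'\rangle\psi'$ be whichever of $\langle\pi\rangle\psi$ and $\langle\bar\pi\rangle\neg\psi$ the type of $X_v$ asserts. It suffices to show that it is true at $v$.

By (3), the nodes reached by the token launched for it at $v$ form a $\pi'$-tree. By Lemma 6, along each branch of this tree the word given by the sets $X_u$ satisfies $\psi'$. The sentences from which $\psi$ is built are monodic, so by the induction hypothesis the branch itself satisfies $\psi'$. Now apply Lemma 1. ∎

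**Theorem 1.** *A sentence of $\mathsf{FOCL}^*_1$ is derivable iff it is valid.*

*Proof.* Soundness is Lemma 2. If $\varphi_0$ is consistent, then at the root $v$ we have $\varphi_0\in Y_v=X_v$. By Lemma 7, $\varphi_0$ is true there. ∎

**Remark.** Unlike $\mathsf{FOCL}$, the logic cannot have a finitary system that is complete for infinite sets of premises. The set $\{\mathsf{EF}\neg p\}\cup\{\mathsf{AX}^kp\mid k\ge0\}$ is unsatisfiable, although its finite subsets are satisfiable.

### 4.4 Axiomatisation of $\mathsf{SL[1G]}$, $\mathsf{ATL}^*$ and $\mathsf{CTL}^*$

In $\mathsf L(\Pi)$ the action group is replaced by one rule. The *Skolem tuple* of $\wp(\vec t)$ arises from $\vec t$ by replacing each existential variable with a new function symbol applied to the universal variables quantified before it.

Prefixes $\pi_1,\dots,\pi_k$ are *compatible* if their Skolem tuples, written with separate variables and function symbols, have a common instance. This is the unification criterion familiar from work on satisfiability [Mogavero et al. 2017; Bova and Mogavero 2017]. For sentences $\varphi_i$, compatible $\pi_i\in\Pi$ and $1\le k\le n+|\Pi|$, the rule is
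$$\mathsf{Uni}\qquad\text{from }\neg\bigwedge_{i\le k}\varphi_i\text{ infer }\neg\bigwedge_{i\le k}\langle\pi_i\rangle\mathsf X\varphi_i.$$

**Theorem 2.** *Propositional logic, the temporal group and $\mathsf{Uni}$ are sound and complete for the sentences of $\mathsf L(\Pi)$. In particular, this holds for $\mathsf{SL[1G]}$, $\mathsf{ATL}^*$ and $\mathsf{CTL}^*$.*

*Proof.* If all $\langle\pi_i\rangle\mathsf X\varphi_i$ hold at a state, interpret the Skolem functions by witnessing actions. A common instance of the tuples then leads to a state satisfying every $\varphi_i$. So $\mathsf{Uni}$ is sound.

Next we derive $\mathsf{Uni}$ for all $k$. Two compatible prefixes cannot both have an existential variable at the same agent, so at most $n$ of the $\pi_i$ contain $\exists$. If $\pi$ is purely universal, then $\pi,\pi,\bar\pi$ are compatible, and $\mathsf{Uni}$ yields $\langle\pi\rangle\mathsf X\varphi\wedge\langle\pi\rangle\mathsf X\varphi'\to\langle\pi\rangle\mathsf X(\varphi\wedge\varphi')$. Repeated universal prefixes can thus be merged, leaving at most $n+|\Pi|$ conjuncts.

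Lemmas 3 and 5 use only the temporal group. Repeat Section 4.3 with $D=0$, with $Cl$ the set of subsentences of $\varphi_0$, with ordinary maximal consistent sets, and without the maps $h_v,g_v$. Only the choice of $Y_{v\vec d}$ in Step 5 changes.

Let $H$ be the set of ground terms over the Skolem symbols of the tokens at $v$ and one further constant. Fix a surjection from the actions onto $H$. Given $\vec d$, consider the tokens whose Skolem tuple has the image of $\vec d$ as an instance. Their prefixes are compatible, so the conjunction of their $\theta'_\tau$ is consistent by (2) and $\mathsf{Uni}$. Let $Y_{v\vec d}$ be a maximal consistent set containing it.

The Skolem functions witness (3), and Lemmas 6 and 7 follow as before. ∎

A *schema* is a formula of $\mathsf L(\Pi)$ with sentence variables and path variables in place of atoms. A *structural rule* has finitely many schemata as premises, possibly none, and one as conclusion. All its substitution instances may be used. It is *sound* if they all preserve validity.

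Apart from $\mathsf{Mem}$, the systems of Theorem 2 consist of finitely many structural rules. This cannot be improved.

**Theorem 3.** *For no $n\ge1$ does $\mathsf{SL[1G]}$ or $\mathsf{ATL}^*$ have a complete axiomatisation by finitely many sound structural rules. Neither does $\mathsf{CTL}^*$.*

In particular, the auxiliary atoms rule cannot be dropped from Reynolds' system. The proof, given in the Appendix, shows that small rules cannot detect the absence of paths with one particular long period.

## 5 Complexity Profile of $\mathsf{FOCL}^*$

By Theorem 1, the valid sentences of $\mathsf{FOCL}^*_1$ are recursively enumerable. One more variable changes this.

**Theorem 4.** *For every $n\ge1$, validity in $\mathsf{FOCL}^*_2$ and in $\mathsf{FOCL}^*$ is $\Pi^1_2$-complete.*

*Proof.* We show that satisfiability is $\Sigma^1_2$-complete.

*Upper bound.* By Lemma 1, a sentence is satisfiable iff there exist:

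- a countable CGS;
- a table of truth values for the instances of its state subformulae, making the sentence true somewhere and obeying the clauses for everything except goals;
- for each state and each of its goals $\langle\pi\rangle\psi$, a $\pi$-tree if the table says 'true' and a $\bar\pi$-tree otherwise, all of whose branches satisfy $\psi$, respectively $\neg\psi$, according to the table.

The condition on branches is $\Pi^1_1$ and the rest is arithmetical.

*Lower bound.* Let $L$ be a $\Sigma^1_2$ set. By Kleene's normal form there is an arithmetical formula $\vartheta$ such that $k\in L$ iff, for some $P\subseteq\mathbb N$, the relation $\{(u,v)\mid\vartheta(k,u,v,P)\}$ has no infinite chain $u_0,u_1,\dots$.

Let $\eta_k$ be the conjunction of Robinson arithmetic and the definitions
$$E_1(u,v)\leftrightarrow u=v+1,\qquad E_2(u,v)\leftrightarrow\vartheta(k,u,v,P).$$
Write it with relation symbols of arity between 1 and 3, treating equality as a relation with congruence axioms. If $E_1$ has no infinite chain in a model, then every element is a numeral. So $k\in L$ iff $\eta_k$ has a countable model in which neither $E_1$ nor $E_2$ has an infinite chain.

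Write $(\!(x)\!)$ for $(\!(x,\dots,x)\!)$. In $\eta_k$, replace each $R(x_1,\dots,x_r)$ by $(\!(x_1)\!)\cdots(\!(x_r)\!)p_R$. For $i=1,2$, add the conjuncts
$$\mathsf{AG}\,\forall z\forall x\forall y\big((\!(x)\!)(\!(y)\!)p_{E_i}\leftrightarrow(\!(z)\!)(\!(x)\!)(\!(y)\!)p_{E_i}\big)\qquad\text{and}\qquad\mathsf{AG}\,\mathsf{AF}\neg p_{E_i}.$$
The result is in $\mathsf{FOCL}^*_2$.

If it holds at a state, we obtain a model of $\eta_k$ on $Ac$. Suppose $u_0,u_1,\dots$ were an $E_i$-chain, and let all agents play these actions in turn. By the first conjunct, $p_{E_i}$ would hold from position 2 on, contradicting the second.

Conversely, take a model of $\eta_k$ without infinite chains. Use its elements as actions, and let a state record the last three actions of agent 1. Make $p_R$ true iff $R$ holds of the last $r$ of them. This CGS satisfies the sentence. ∎

The theorems of an effective calculus with $\omega$-rules form a $\Pi^1_1$ set. So even such rules cannot axiomatise $\mathsf{FOCL}^*_2$.

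## 6 Discussion

$\mathsf{FOCL}$ with temporal goals has a finite axiomatisation when, inside goals, one free variable may occur under an action modality. It has no effective axiomatisation when two may. The one-goal fragment of $\mathsf{SL}$ is finitely axiomatisable, though not by structural rules alone, while the Boolean-goal fragment is not recursively axiomatisable [Pshenitsyn 2026].

Our proof does not cover the conjunctive-goal fragments that lie between these two, including the flat one of Acar et al. [2019]. A ban would have to hold only while several plays coincide, which their path formulae do not directly express. We also leave open what happens when a goal may contain one free action variable.

## References

- E. Acar, M. Benerecetti, F. Mogavero. Satisfiability in Strategy Logic can be easier than model checking. AAAI 2019.
- R. Alur, T. Henzinger, O. Kupferman. Alternating-time temporal logic. *J. ACM* 49, 2002.
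- S. Bova, F. Mogavero. Herbrand property, finite quasi-Herbrand models, and a Chandra–Merlin theorem for quantified conjunctive queries. LICS 2017.
- D. Catta, R. Galimullin, A. Murano. First-Order Coalition Logic. IJCAI 2025; arXiv:2505.06960.
- D. Gabbay, A. Pnueli, S. Shelah, J. Stavi. On the temporal analysis of fairness. POPL 1980.
- V. Goranko, G. van Drimmelen. Complete axiomatization and decidability of alternating-time temporal logic. *Theor. Comput. Sci.* 353, 2006.
- D. Hausmann, L. Schröder, H.-P. Deifel. Permutation games for the weakly aconjunctive μ-calculus. TACAS 2018.
- I. Hodkinson, F. Wolter, M. Zakharyaschev. Decidable fragments of first-order temporal logics. *Ann. Pure Appl. Logic* 106, 2000.
- H. Kamp. *Tense Logic and the Theory of Linear Order*. PhD thesis, UCLA, 1968.
- D. Kozen. Results on the propositional μ-calculus. *Theor. Comput. Sci.* 27, 1983.
- M. Latte, M. Lange. Branching time? Pruning time! IJCAR 2012.
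- O. Lichtenstein, A. Pnueli, L. Zuck. The glory of the past. Logics of Programs, 1985.
- Z. Manna, A. Pnueli. A hierarchy of temporal properties. PODC 1990.
- D. Martin. Borel determinacy. *Ann. Math.* 102, 1975.
- F. Mogavero, A. Murano, G. Perelli, M. Vardi. Reasoning about strategies: on the model-checking problem. *ACM Trans. Comput. Log.* 15, 2014.
- F. Mogavero, A. Murano, G. Perelli, M. Vardi. Reasoning about strategies: on the satisfiability problem. *Log. Methods Comput. Sci.* 13, 2017.
- A. Padmanabha, R. Ramanujam. The monodic fragment of propositional term modal logic. *Studia Logica* 107, 2019.
- M. Pauly. A modal logic for coalitional power in games. *J. Log. Comput.* 12, 2002.
- T. Pshenitsyn. Exact complexity of the satisfiability problem for Strategy Logic. arXiv:2609.16173, 2026.
- M. Reynolds. An axiomatization of full computation tree logic. *J. Symb. Log.* 66, 2001.
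- M. Reynolds. An axiomatization of PCTL\*. *Inf. Comput.* 201, 2005.
- F. Wolter, M. Zakharyaschev. Axiomatizing the monodic fragment of first-order temporal logic. *Ann. Pure Appl. Logic* 118, 2002.

## Technical Appendix

### Semantics and Soundness

*Proof of Lemma 1.* Given such a tree $T$, choose Skolem functions for its defining condition at each $h\in T$. Define each existential strategy at $h$ by applying its Skolem function to the actions of the earlier universal strategies at $h$. The resulting play stays in $T$, so $s\models\langle\pi\rangle\psi$.

Conversely, consider the game from $s$ in which, in every round, players $\exists$ and $\forall$ choose actions in the order $\wp$, and the state is updated by $\vec t$. Player $\exists$ wins iff the path satisfies $\psi$. This condition is Borel, so one player has a winning strategy [Martin 1975].

If $\exists$ has one, build a $\pi$-tree level by level, attaching to each history a partial play that follows the strategy. The children of a history are the possible outcomes of the next round. To each child, attach one extension of the partial play that produces it. Every branch then comes from a winning play.

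If $\forall$ has one, the same construction gives a $\bar\pi$-tree for $\neg\psi$. Then $s\models\langle\bar\pi\rangle\neg\psi$ by the first part, so $s\not\models\langle\pi\rangle\psi$. ∎

*Proof of Lemma 2.* The action group, the $\mathsf{LTL}$ system, $\mathsf{ANec}$, $\mathsf{Mon}$, $\mathsf{Dual}$ and $\mathsf{St}$ are sound directly by the semantics. For $\mathsf{Gen}$, reinterpret $c$. $\mathsf{Step}$ follows from Lemma 1 by splitting a tree at its root, or by joining trees below a root.

For $\mathsf{Lim}$, let $s$ satisfy $\gamma$ and the antecedent. For each $\gamma$-state $u$ reachable from $s$, choose a $\pi$-tree $T_u$ for $\chi\vee(\beta\wedge\mathsf X(\beta\,\mathsf U\,\gamma))$. Call $h\in T_u$ a *restart* if it has at least two states, its last state satisfies $\gamma$, and all its earlier states satisfy $\beta$. Begin with $T_s$, replace the subtree at each minimal restart $h$ by $T_{\mathrm{last}(h)}$, and iterate. The result is a $\pi$-tree.

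A branch with infinitely many restarts satisfies $\mathsf G\beta\wedge\mathsf{GF}\gamma$. Any other branch consists of $\beta$-states followed by a branch of some $T_u$ without restarts. That suffix falsifies $\beta\wedge\mathsf X(\beta\,\mathsf U\,\gamma)$, so it satisfies $\chi$. Thus the branch satisfies $\beta\,\mathsf U\,\chi$.

For $\mathsf{Mem}$, suppose $s\not\models\varphi$. Unravel the CGS into the tree of histories from $s$. This preserves truth, since the histories from a node correspond bijectively to those from its last state. Redefine $m$ by giving it the value of $\varepsilon$ at the root, and at every other node the value of $\beta\vee(\alpha\wedge m)$ at the parent. The sentences $\alpha,\beta,\varepsilon,\varphi$ are unaffected, so the premise fails at the root. ∎

### No Finite Structural Axiomatisation

*Proof of Theorem 3.* Take finitely many sound structural rules, each with at most $N$ subschemata, and put $M=4^N$. We use formulae in a single atom $p$, so that every path spells a word in $\{0,1\}^\omega$. Superscripts on words and paths denote suffixes.

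Let $\pi_1=\exists x_1\forall x_2\dots\forall x_n(x_1,\dots,x_n)$ and
$$\kappa=\mathsf{AG}(\langle\pi_1\rangle\mathsf Xp\wedge\langle\pi_1\rangle\mathsf X\neg p).$$
Let the $\mathsf{LTL}$ formula $\vartheta$ say that the word has the suffix $(1^M0)^\omega$, and put $Z=\vartheta\wedge\mathsf F\kappa$. The truth of $Z$ is unaffected by removing a finite prefix of a path.

Call $\pi$ *active* if the variable of agent 1 is existential. In a $\kappa$-state, agent 1 can force either next value of $p$, and all successors are $\kappa$-states. This gives (a), and then (b) follows by induction and duality.

- (a) Let $\pi$ be active, let $s$ be a $\kappa$-state, and let $y$ be a word beginning with the value of $p$ at $s$. Then some $\pi$-tree from $s$ has only branches spelling $y$.
- (b) Every sentence is equivalent, on all $\kappa$-states of all CGSs, to one of $\top,\bot,p,\neg p$.

By (a), the sentence $\kappa\to\mathsf E\vartheta$ is valid. We show that it is not derivable.

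Define $\psi^*$ by replacing, from the inside out, each $\langle\pi\rangle\xi$ with $\langle\pi\rangle(\xi^*\wedge\neg Z)$ if $\pi$ is active, and with $\langle\pi\rangle(\xi^*\vee Z)$ otherwise. Call $\psi$ *quasi-valid* if $\psi^*$ holds on every path that falsifies $Z$.

In the two-state CGS where agent 1 chooses the next value of $p$, both $\kappa$ and $\kappa^*$ hold everywhere, while $(\mathsf E\vartheta)^*$ fails. So $\kappa\to\mathsf E\vartheta$ is not quasi-valid. Replacing all other atoms by $p$ turns a derivation into a derivation. Hence it suffices to show that each rule preserves quasi-validity.

Fix a rule and a substitution $\sigma$ making its premises quasi-valid. For a subschema $\xi$ of the rule, write $\xi^\sigma=(\sigma\xi)^*$.

*A short cycle.* For a word $y$, let $V(y)$ be the set of subschemata $\xi$ such that $\xi^\sigma$ holds on the paths of $\kappa$-states spelling $y$. By (b), this is well defined and each membership is an $\mathsf{LTL}$ property of $y$.

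An $\mathsf{LTL}$ formula does not distinguish $1^jz$ from $1^{j+1}z$ once $j$ exceeds its $\mathsf X$-depth. So we can choose $\ell>M$ such that $y=(1^\ell0)^\omega$ satisfies $V(y)=V(y^1)$.

The walk $V(y^0),\dots,V(y^{\ell-1})$ has at most $2^N$ distinct entries. Mark its last position and the first occurrence of each entry, and cut out cycles between consecutive marks. This leaves a walk with the same ends, the same set of entries, and length at most $M$. Pad it to exactly $M$ entries by repeating the first one, and append $V(y^\ell)$. We obtain suffixes $y_0,\dots,y_M$ of $y$ such that:

- $y_0,\dots,y_{M-1}$ begin with 1, and $y_M$ begins with 0;
- each pair $(V(y_j),V(y_{j+1}))$, with indices modulo $M+1$, equals some $(V(y^i),V(y^{i+1}))$;
- every $V(y^i)$ equals some $V(y_j)$.

*Redirecting paths.* If a path $\lambda$ falsifies $Z$, put $f(\lambda)=\lambda$. Otherwise, let $u$ be the least position such that $\lambda^u$ starts in a $\kappa$-state and spells a suffix of $(1^M0)^\omega$, say the $j$-th one with $0\le j\le M$. Let $f(\lambda)$ be a path that agrees with $\lambda$ up to and including position $u$, and spells $y_j$ from $u$ on. It exists by (a), and it falsifies $Z$ because $\ell\ne M$.

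Put $W(\lambda)=\{\xi\mid f(\lambda)\models\xi^\sigma\}$. By (b), this does not depend on the choice of $f(\lambda)$.

Along any path, the sets $W(\lambda^i)$ obey the truth conditions of $\mathsf{LTL}$. This is clear if $\lambda$ falsifies $Z$. Otherwise, for $i<u$ we may take $f(\lambda^{i+1})=f(\lambda^i)^1$, and from $u$ on the sets cycle through the $V(y_j)$. So the one-step laws for $\mathsf X$ and $\mathsf U$ hold. Moreover, if $\xi\,\mathsf U\,\xi'$ belongs to some $V(y_j)$, then $\xi'$ belongs to some $V(y^i)$, and this set recurs in the cycle. So all eventualities are fulfilled.

*A new substitution.* For a sentence variable $\xi$, put $\sigma'\xi=\xi^\sigma$. For a path variable $\xi$, let $\sigma'\xi$ be a path formula expressing $\xi\in W(\lambda)$.

Such a formula exists by expressive completeness, because this property is first-order in the truth values of $p$, $\kappa$ and the sentences from which $\xi^\sigma$ is built. Indeed, $u$ and $j$ are first-order definable. By (b), the values of these sentences on $f(\lambda)$ from $u$ on depend only on $j$. And the first-order theory of a concatenation, up to any quantifier rank, is determined by those of its factors.

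We claim that $\lambda\models\sigma'\xi$ iff $\xi\in W(\lambda)$, for every path $\lambda$ and subschema $\xi$. We argue by induction on $\xi$. Variables are immediate, since $f$ preserves the first state. Boolean and temporal connectives were handled above.

For an active $\pi$, we must show that $\langle\pi\rangle\sigma'\xi$ is equivalent to $\langle\pi\rangle(\xi^\sigma\wedge\neg Z)$. The latter implies the former by the induction hypothesis, since $f$ fixes the paths that falsify $Z$.

Conversely, take a $\pi$-tree for $\sigma'\xi$. For each history $h$ in it that ends at its first $\kappa$-state, pick a branch $\lambda$ through $h$. Then $f(\lambda)$ extends $h$ and satisfies $\xi^\sigma\wedge\neg Z$. By (a), replace the subtree at $h$ by one whose branches spell the rest of $f(\lambda)$. By (b), all these branches satisfy $\xi^\sigma\wedge\neg Z$. Branches that never meet $\kappa$ falsify $Z$, so they satisfy this formula already.

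If $\pi$ is not active, apply the same argument to $\bar\pi$ and the negated formulae. This proves the claim.

Since $f(\lambda)$ always falsifies $Z$, the claim shows that $\sigma'$ makes the premises of the rule valid. The rule is sound, so $\sigma'$ makes its conclusion $\xi$ valid. On a path falsifying $Z$, the claim now gives $\xi^\sigma$. Hence $\sigma\xi$ is quasi-valid. ∎
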